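# Near-Optimal Circuits for the Quantum Fourier Transform on Arbitrary Qubit Connectivity Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of CNOT gates needed for the exact $n$-qubit Quantum Fourier Transform (QFT) on a device with a connected $n$-vertex qubit connectivity graph $G$. The generic method of Khadiev, Khadieva, Sagitov and Khasanov uses between about $n^2$ and $2n^2$ CNOT gates on every graph. We present a method that uses $O(\sigma(G)+n^{1+\varepsilon})$ CNOT gates for any fixed $\varepsilon>0$, with no ancillas or measurements. Here $\sigma(G)$ is the smallest sum of distances from one vertex to all others.

If $\sigma(G)\ge n^{1+\varepsilon}$, this cost is optimal up to a constant factor on every planar graph, and up to a factor $O(\log n)$ on every graph. For devices of moderate size, we give a second circuit with fewer than $n^2+3n$ CNOT gates on any connected graph. On a line it matches the best known count $n^2-n$.

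**Keywords:** QFT, quantum circuit, CNOT cost, qubit connectivity graph, borrowed qubits

## 1 Introduction

The Quantum Fourier Transform is one of the basic subroutines of quantum computing [23]. Phase estimation [18], Shor's algorithm [26] and quantum addition [8] all rely on it.

On many devices, a two-qubit gate is available only along an edge of a fixed *qubit connectivity graph*. Such gates are the expensive part of a circuit, so we measure a circuit by its *CNOT cost*, the number of its CNOT gates. For the linear nearest neighbor (LNN) architecture, Park and Ahn [24] obtained the cost $n^2+n-4$. Klaver et al. [19] reduced it to $n^2-1$, and Coote, Biercuk and Baum [6] to $n^2-n$. Dreier et al. [9] reached the leading terms $\frac56n^2$ for heavy-hexagon lattices and $\frac23n^2$ for square grids. For arbitrary connected graphs, Khadiev, Khadieva, Sagitov and Khasanov [15] gave a method with a cost between $n^2-2n-2$ and $2n^2-2n-2$. Khadiev and Valeev [16] obtained the bound $2n^2$ for cactus graphs. All these circuits treat each pair of qubits separately, so they are quadratic on every graph.

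Without connectivity restrictions, fast multiplication gives smaller circuits. Cleve and Watrous [4] and Kayal et al. [14] use clean ancillas. Kahanamoku-Meyer and Yao [12] need $O(n^{1+\varepsilon})$ gates and no ancillas. Routing their circuit gate by gate on a graph of diameter $D$ costs $O(Dn^{1+\varepsilon})$. Lower bounds from matrix rank were given by Li et al. [22] for two processors, and by Dong and Fan [7], who showed that a line needs $\Omega(n^2)$ gates.

Here we relate the cost on every graph to one parameter,
$$\sigma(G)=\min_{c\in V}\sum_{u\in V}dist(c,u).$$
Up to a factor of two, this is $n$ times the average distance in $G$. Let $Cost(G)$ be the smallest CNOT cost of the exact QFT on $G$. We prove the following.

- For every fixed $\varepsilon>0$, $Cost(G)=O(\sigma(G)+n^{1+\varepsilon})$ (Theorem 1).
- $Cost(G)\ge\sigma(G)$ for trees, $Cost(G)=\Omega(\sigma(G))$ for planar graphs and all other graphs without a fixed minor, and $Cost(G)=\Omega(\sigma(G)/\log n)$ in general (Theorem 2).
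- $Cost(G)<n^2+3n$ for every $G$ and every $n$ (Theorem 3).

The first bound is the main result. It says that, apart from an almost linear amount of local work, the QFT costs no more than moving each qubit across the device a constant number of times. The constant is large, so this result is asymptotic. The third bound halves the leading term of the worst-case cost in [15] and is useful for small $n$.

Section 2 fixes the notation. Section 3 develops the tools. Section 4 presents the circuits, their cost, the lower bounds and a comparison with earlier work. Section 5 concludes with open questions.

## 2 Preliminaries

### 2.1 Graph Theory

Let $G=(V,E)$ be a connected graph with $n\ge3$ vertices. Fix a vertex $c$ that attains the minimum in the definition of $\sigma=\sigma(G)$, and put $\rho(u)=dist(c,u)$. The sum of distances over all unordered pairs of vertices is at least $n\sigma/2$. Logarithms are binary.

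We use two known facts.

**Fact 1** ([13, 25]). *The vertices of a connected graph can be arranged in a cycle in which consecutive vertices are at distance at most 3.*

We therefore enumerate the vertices as $u_1=c,u_2,\dots,u_n$ so that $dist(u_i,u_j)\le3|i-j|$. An *interval* is a set of vertices with consecutive indexes.

**Fact 2** ([20, 21]). *Let the edges have nonnegative capacities, and let every cut $(S,V\setminus S)$ have capacity at least $\eta|S|(n-|S|)$. Then one can simultaneously send a flow of $\eta/\gamma$ between every pair of vertices. Here $\gamma=O(\log n)$ for all graphs, and $\gamma=O(1)$ for graphs without a fixed minor.*

### 2.2 Quantum Circuits

There is one qubit at each vertex. A circuit on $G$ consists of arbitrary one-qubit gates and CNOT gates on edges. As in [15], the circuit may choose the vertices that hold the input bits and the output bits.

The following standard circuits need no ancillas. Their sizes are given without connectivity restrictions.

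- Adding a control qubit multiplies the size of a circuit by a constant. A NOT gate with $w$ controls has size $O(w^2)$ [1].
- For registers of at most $w$ qubits holding $a$ and $a'$, the phase $e^{\mathrm i\varphi aa'}$ has size $O(w^2)$.
- Adding a constant multiple of such a register to a $w$-qubit register modulo $2^w$ has size $O(w^2)$ [8].

The $j$-th logical qubit holds $x_j$ before the QFT and $y_j$ after it. Put $X=\sum_jx_j2^{n-j}$ and $Y=\sum_jy_j2^{j-1}$. The QFT is the operator $F_n$ with
$$\langle y|F_n|x\rangle=2^{-n/2}e^{2\pi\mathrm iXY/2^n}=2^{-n/2}\exp\Big(2\pi\mathrm i\sum_{i\le j}y_ix_j2^{i-j-1}\Big).\tag{1}$$

Split the qubits into consecutive blocks of sizes $n_1,\dots,n_r$. Let $X_J$ and $Y_J$ be the numbers read in the same way from the input and the output of block $J$. Given unitaries $U_J$ on the blocks and real numbers $\varphi_{IJ}$, a *chain* is the operator with matrix elements
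$$\prod_J\langle Y_J|U_J|X_J\rangle\prod_{I<J}e^{\mathrm i\varphi_{IJ}Y_IX_J}.\tag{2}$$
It is a product of $r$ *cascades*. The $J$-th cascade applies the phases with $I<J$ and then $U_J$. Expanding $XY$ by blocks and dropping multiples of $2^n$ shows, as in [4], that $F_n$ is the chain with
$$U_J=F_{n_J},\qquad\varphi_{IJ}=2\pi/2^{n_I+\dots+n_J}.\tag{3}$$

## 3 Arithmetic on Borrowed Qubits as a Tool

A *borrowed* qubit starts in an unknown state and must be restored. We check circuits on basis states, keeping all phases. By linearity, they are then correct on entangled states too.

Fix an integer $d$ with $1\le d\le\sqrt{\log n}$. Let $k$ be the largest integer with $2^{d+7}k^{d+2}\le n$, and put
$$b=k^2,\qquad m=bk^d,\qquad h=b+2.$$
Assume that $n$ exceeds a sufficiently large absolute constant. Then $k\ge2^{\sqrt{\log n}-6}$, and hence
$$(2k)^{kd}\le2^b,\qquad n<2^{b-1}.\tag{4}$$
Constants hidden in $O(\cdot)$ do not depend on $d$.

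A *word* is a register of $3b$ borrowed qubits. The *hub* is the interval $u_1,\dots,u_h$. We regard it as a $b$-qubit register $P$, a flag qubit $f$ and a control qubit $g$. The most significant qubit of $P$ and the flag $f$ are the two *marked* qubits.

### 3.1 Operations and Their Cost

**Lemma 1.** *Let $u\in V$. A circuit of size $s$ on a set $S$ of $K$ vertices, with gates on arbitrary pairs, can be executed on $G$ with CNOT cost $O\big(\sum_{z\in S}dist(u,z)+K(K+s)\big)$.*

*Proof.* The states of two vertices at distance $t$ can be exchanged by $2t-1$ SWAP gates, leaving all other states in place. Let $S'$ consist of the $K$ vertices nearest to $u$. Each of them is at distance less than $K$ from $u$. Exchange the states of $S\setminus S'$ with those of $S'\setminus S$. Now every gate of the circuit costs $O(K)$. Execute the circuit and undo the exchanges. ∎

An *operation* is a circuit of size $O(k^6)$ on $O(k^3)$ qubits. It *charges* each of its qubits outside the hub.

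We make one exception. An operation is *local* if all its qubits, except possibly $g$, lie in one interval of $O(k^3)$ vertices outside the hub. For a local operation, we may instead choose one vertex of the interval and charge only that vertex.

A sequence of operations has *load* $L$ if it charges every qubit at most $L$ times and has at most $L$ operations inside the hub. Adding the control $g$ to every operation preserves the load.

**Lemma 2.** *A sequence of operations with load $L$ can be executed on $G$ with CNOT cost $O(L(\sigma+nk^9))$.*

*Proof.* Hub vertices are at distance $O(k^2)$ from $c$. Apply Lemma 1 with $u=c$ or, for a local operation, with $u$ equal to the charged vertex. In both cases the operation costs $O(k^9+\sum\rho(z))$, where $z$ ranges over the charged vertices. There are at most $nL$ operations, and all these sums together are at most $L\sigma$. ∎

### 3.2 Adding Polynomial Values to Words

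We use a multivariate form of Toom–Cook multiplication. Applying Toom–Cook multiplication inside a phase is the idea of [12].

Let $1\le\ell\le d$ and $0\le X<2^{bk^\ell}$. Index the $b$-bit digits $\xi_\alpha$ of $X$ by $\alpha\in\{0,\dots,k-1\}^\ell$, so that
$$X=\sum_\alpha\xi_\alpha2^{b(\alpha_1+\alpha_2k+\dots+\alpha_\ell k^{\ell-1})}.$$
Define the polynomial $X(p)=\sum_\alpha\xi_\alpha p_1^{\alpha_1}\cdots p_\ell^{\alpha_\ell}$ and the set of points $\Gamma_\ell=\{0,\dots,2k-1\}^\ell$.

**Lemma 3.** *For $p\in\Gamma_\ell$ we have $0\le X(p)<2^{2b}$. There are rational numbers $\lambda_p$, independent of $X$ and $Y$, such that $XY=\sum_{p\in\Gamma_\ell}\lambda_pX(p)Y(p)$.*

*Proof.* By (4), $X(p)<2^bk^\ell(2k)^{(k-1)\ell}\le2^b(2k)^{kd}\le2^{2b}$. The product of the two polynomials has degree less than $2k$ in each variable. Its value at $(2^b,2^{bk},\dots,2^{bk^{\ell-1}})$ is $XY$. Lagrange interpolation writes this value as a fixed linear combination of the values on $\Gamma_\ell$. ∎

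The next procedure cancels the unknown contents of registers in the manner of [2, 3].

**Lemma 4.** *Let a block of at most $bk^\ell$ qubits hold $X$, and let $A$ be an array of words indexed by $\Gamma_\ell$. There is a procedure $\mathrm{Add}(X,A)$ of load $O(2^\ell)$ that adds $X(p)$ to $A[p]$ modulo $2^{3b}$ for every $p$. It uses at most $(2k)^\ell$ further words and restores them.*

*Proof.* Let $R_0$ be the array of digits of $X$, with missing bits treated as zeros. Let $R_\ell=A$. For $0<s<\ell$, take an array of words $R_s$ indexed by $(p_1,\dots,p_s,\alpha_{s+1},\dots,\alpha_\ell)$. These arrays contain $\sum_{0<s<\ell}2^sk^\ell<(2k)^\ell$ words.

Let $E_s$ be the linear map that evaluates the $s$-th variable:
$$(E_sR_{s-1})[\dots,p_s,\dots]=\sum_{\alpha_s=0}^{k-1}p_s^{\alpha_s}R_{s-1}[\dots,\alpha_s,\dots].$$
Let $T_s$ add $E_sR_{s-1}$ to $R_s$ modulo $2^{3b}$. Fixing all indexes except the $s$-th splits $T_s$ into circuits on disjoint sets of qubits. Each has $k$ sources, $2k$ targets and size $O(k^2b^2)$, so it is an operation. Thus $T_s$ has load 1.

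Put $Q_1=T_1$. For $s>1$, let $Q_s$ execute $T_s^{-1},Q_{s-1},T_s,Q_{s-1}^{-1}$ in this order. By induction, $Q_s$ adds $E_s\cdots E_1R_0$ to $R_s$ and restores the other arrays. Indeed, the initial content of $R_{s-1}$ contributes once with each sign. The procedure $Q_\ell$ is the required one, and it contains $O(2^\ell)$ steps $T_s^{\pm1}$. ∎

### 3.3 Preventing Overflow

Our phases are not periodic modulo $2^{3b}$, so the additions to $A$ must not wrap around. Call a word *safe* if its $b$ most significant bits are not all ones. A safe word is less than $2^{3b}-2^{2b}$. By Lemma 3, adding $X(p)$ to it causes no overflow.

Invalid contents of borrowed registers are a known difficulty in catalytic computation [3, 5]. We deal with them by a reversible form of the sequence replacement technique from coding theory [27].

**Lemma 5.** *For any list of words, there is a procedure $\mathrm{Prepare}$ of load 1 that permutes the basis states and has the following property. If both marked qubits are initially 0, then it makes all the words safe.*

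*Proof.* Put $\bot=2^b-1$ and $c_j=2^{b-1}+j-1$. There are fewer than $n$ words, so $c_j<\bot$ by (4). Let $Z$ be the register of the $b$ most significant qubits of the $j$-th word. For $j=1,2,\dots$ do the following.

**Step 1.** Add the bit $[P=\bot]\oplus[Z=\bot]$ to $f$. Exchange $P$ and $Z$ if $f=1$. Add the same expression to $f$ again.

**Step 2.** Apply to $P$ the transposition of the values $\bot$ and $c_j$.

The expression in Step 1 is symmetric in $P$ and $Z$, so $f$ returns to 0. The two steps consist of $O(1)$ multiply controlled NOT gates and $O(b)$ other gates. Hence they form one operation.

We show that $P<c_j$ before the $j$-th word is processed. This holds for $j=1$ because the most significant bit of $P$ is 0. If $Z\ne\bot$, nothing changes. If $Z=\bot$, then $Z$ receives the old value of $P$, which is not $\bot$, and $P$ becomes $c_j<c_{j+1}$. In both cases the word is safe afterwards. ∎

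## 4 Method for Constructing a Circuit for the Quantum Fourier Transform

We split a register into $k$ blocks and give each evaluation point its own short interval of vertices. Every block sends its polynomial values to these intervals. All products between the $k$ blocks are then applied inside the intervals, so the number of long moves of a qubit does not depend on $k$. Since $k$ is a power of $n$ for fixed $d$, the recursion has constant depth. Keeping blocks in evaluated form while they become available one by one is an idea from relaxed multiplication [11].

Assume for now that we have a procedure $\mathrm{Chain}_\ell$, for $1\le\ell\le d$. It implements (2) for at most $k$ blocks of at most $bk^\ell$ qubits each. It borrows an interval with $3(2k)^\ell$ safe words per block and calls each $U_J$ once.

Section 4.1 builds the whole circuit from this procedure, and Section 4.2 presents the procedure. Section 4.3 bounds the cost, and Section 4.4 proves lower bounds. Section 4.5 gives the circuit for small devices, and Section 4.6 compares the results with earlier ones.

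### 4.1 The Main Algorithm

Place the $j$-th logical qubit at $u_j$. Let $n'=n-h$ be the number of qubits outside the hub.

**The transform of one piece.** The procedure $\mathrm{Fourier}(R,\ell)$ applies the QFT to a register $R$ of at most $bk^\ell$ qubits.

- If $\ell=1$, it applies the textbook circuit, which is one operation.
- If $\ell>1$, it splits $R$ into at most $k$ blocks of at most $bk^{\ell-1}$ qubits. It runs $\mathrm{Chain}_{\ell-1}$ with the angles (3) and with $U_J=\mathrm{Fourier}(\text{block }J,\ell-1)$.

Every call of $\mathrm{Chain}$ gets its own words. In $\mathrm{Fourier}(R,d)$ there are at most $k^{d-\ell}$ blocks at level $\ell$. So the number of borrowed qubits is at most
$$\sum_{\ell=1}^{d-1}k^{d-\ell}\cdot3(2k)^\ell\cdot3b<9\cdot2^dm.$$

**The transform outside the hub.** Cut the vertices outside the hub into intervals $R_1,\dots,R_q$ of $m$ vertices, the last of which may be shorter. We call them *pieces*. By the maximality of $k$,
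$$n<2^{d+7}(k+1)^{d+2}\le2^{2d+9}m,\qquad\text{so}\qquad q\le2^{2d+9}.$$
By (3), $F_{n'}$ is a product of at most $q^2$ *tasks* of two kinds.

- The QFT of one piece is done by $\mathrm{Fourier}(R_J,d)$.
- The phase $e^{\mathrm i\varphi_{IJ}Y_IX_J}$ on two pieces is done by $\mathrm{Chain}_d$ with two blocks and identity unitaries. It borrows $18\cdot2^dm$ qubits.

Since $2^dm\le n/128$, each task borrows fewer than $n/4$ qubits. The vertices outside the hub and the pieces of the task form at most three intervals. Their total size is at least $n-h-2m\ge3n/4$. We place the words in the longest of these intervals.

We run $\mathrm{Prepare}$ on the words before the task and its inverse after the task. The task restores the words and does not touch the hub. Therefore, **if both marked qubits are 0**, the sequence of tasks applies $F_{n'}$ and restores the hub.

**Removing the assumption on the marked qubits.** We use conditionally clean qubits [17] and a commutator trick in the style of [10]. Put $N=2^{n'}$ and $\kappa=(N-1)/2$. Define the centered transform $\tilde F$ on the $n'$ qubits by
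$$\langle Y|\tilde F|X\rangle=N^{-1/2}e^{2\pi\mathrm i(X-\kappa)(Y-\kappa)/N},$$
where $X$ and $Y$ are now read in the same bit order. It differs from $F_{n'}$ by one-qubit phase gates at both ends and by a reversal of the output qubits.

Let $C$ negate all $n'$ bits. It maps $X-\kappa$ to $-(X-\kappa)$, so $\tilde FC$ is the complex conjugate of $\tilde F$. Since $\tilde F$ is symmetric and unitary,
$$\tilde FC=\tilde F^{-1}.\tag{5}$$

Take the sequence of tasks together with these phase gates and the reversal. Treat each phase gate and each exchange of two qubits as an operation. Add the control $g$ to every operation, and call the resulting unitary $U$. Let $M$ be the gate that negates $g$ if both marked qubits are 0.

The whole algorithm is as follows.

**Step 1.** Apply $F_h$ to the hub. For each $j>h$, apply the controlled phases between the hub and the $j$-th qubit as one operation.

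**Step 2.** Apply the one-qubit input phases that convert $\tilde F$ into $F_{n'}$.

**Step 3.** Negate each qubit outside the hub if $g=0$.

**Step 4.** For each of the four values of the marked qubits, map that value to 00 by NOT gates, apply $UMU^{-1}M$, and undo the NOT gates.

**Step 5.** Apply the one-qubit output phases and the reversal that convert $\tilde F$ into $F_{n'}$.

**Lemma 6.** *The algorithm implements $F_n$ on all input states.*

*Proof.* Let $\mathcal H_0$ be the subspace in which both marked qubits are 0. We write operators in block form with respect to $g$.

On $\mathcal H_0$ we have $U=\mathrm{diag}(I,\tilde F)$, and $M$ negates $g$. Hence $UMU^{-1}M=\mathrm{diag}(\tilde F^{-1},\tilde F)$ there.

The unitary $U$ maps $\mathcal H_0$ onto itself, so it also preserves $\mathcal H_0^\perp$. On $\mathcal H_0^\perp$ the gate $M$ is the identity, and therefore $UMU^{-1}M$ is the identity, whatever $U$ does there.

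So Step 4 equals $\mathrm{diag}(\tilde F^{-1},\tilde F)$ on the whole space. Step 3 equals $\mathrm{diag}(C,I)$. By (5), their product is $\tilde F$ outside the hub and the identity on the hub. Thus Steps 2–5 apply $F_{n'}$. Together with Step 1 this gives $F_n$, by (3) with two blocks. ∎

### 4.2 Quantum Circuit for a Chain of Cascades

We now present $\mathrm{Chain}_\ell$ for $r\le k$ blocks. Block $J$ gets two arrays of words $A_J$ and $B_J$ indexed by $\Gamma_\ell$, and $(2k)^\ell$ more words for Lemma 4. For each point $p$, we place the $2r$ words $A_J[p]$, $B_J[p]$, $1\le J\le r$, next to each other. They form an interval of at most $6kb=O(k^3)$ vertices.

Let $\Phi_J$ multiply a basis state by
$$\prod_{p\in\Gamma_\ell}\exp\Big(\mathrm i\lambda_p\sum_{I<J}\varphi_{IJ}\,B_I[p]\,A_J[p]\Big),$$
using the current contents of the words. The factor for one point $p$ has size $O(kb^2)$ and is a local operation. We charge it to the first qubit of $A_J[p]$. So all of $\Phi_1,\dots,\Phi_r$ together have load 1.

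The procedure is as follows.

**Step 1.** For each $J$, apply $\Phi_J$, then $\mathrm{Add}(X_J,A_J)$, then $\Phi_J^{-1}$.

**Step 2.** For $J=1,\dots,r$ in this order, apply the $J$-th cascade:

- apply $\Phi_J$, then $\mathrm{Add}(X_J,A_J)^{-1}$, then $\Phi_J^{-1}$;
- apply $U_J$ to block $J$;
- apply $\mathrm{Add}(Y_J,B_J)$.

**Step 3.** For each $J$, apply $\mathrm{Add}(Y_J,B_J)^{-1}$.

**Lemma 7.** *If all its words are safe, $\mathrm{Chain}_\ell$ implements (2) and restores them. Apart from the calls of $U_J$, its load is $O(2^\ell)$.*

*Proof.* Fix the input values $X_J$, the output values $Y_J$ and the initial contents of the words. Block $J$ changes only when $U_J$ is applied, which contributes the factor $\langle Y_J|U_J|X_J\rangle$. The value $X_J$ is subtracted before that moment, and $Y_J$ is added and subtracted after it. So all words are restored.

Fix $I<J$ and $p$. Let $\alpha$ and $\beta$ be the initial contents of $A_J[p]$ and $B_I[p]$. Both are safe, so adding $X_J(p)$ and $Y_I(p)$ causes no overflow. During Step 1 the word $B_I[p]$ holds $\beta$. During the $J$-th cascade it holds $\beta+Y_I(p)$, because the $I$-th cascade is finished. The four applications of $\Phi_J^{\pm1}$ therefore contribute the angle $\lambda_p\varphi_{IJ}$ times
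$$\beta\alpha-\beta\big(\alpha+X_J(p)\big)+\big(\beta+Y_I(p)\big)\big(\alpha+X_J(p)\big)-\big(\beta+Y_I(p)\big)\alpha=Y_I(p)X_J(p).$$
By Lemma 3, the sum of these angles over $p$ is $\varphi_{IJ}Y_IX_J$. This proves (2).

For each $J$ there are four calls of $\Phi_J^{\pm1}$ and four calls of $\mathrm{Add}^{\pm1}$. They charge only block $J$ and its own words. Lemma 4 gives the bound on the load. ∎

### 4.3 The CNOT Cost of the Circuit

**Theorem 1.** *Let $G$ be a connected graph with $n$ vertices, and let $1\le d\le\sqrt{\log n}$ be an integer. For any prescribed placement of the input and output bits, the exact QFT has a circuit on $G$ without ancillas whose CNOT cost is*
$$O\Big(2^{5d}\big(\sigma(G)+n^{1+9/(d+2)}\big)\Big).$$
*In particular, $Cost(G)=O(\sigma(G)+n^{1+\varepsilon})$ for every fixed $\varepsilon>0$.*

*Proof.* Bounded values of $n$ are covered by the hidden constant. For the other values, the circuit is correct by Lemmas 6 and 7.

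Consider one task. A qubit of its pieces belongs to one block at each level. By Lemma 7, it is charged $\sum_{\ell\le d}O(2^\ell)=O(2^d)$ times. A word belongs to a single call of $\mathrm{Chain}$. So its qubits are also charged $O(2^d)$ times, including $\mathrm{Prepare}$ and its inverse.

There are at most $q^2=O(2^{4d})$ tasks, so $U$ has load $O(2^{5d})$. The algorithm calls $U^{\pm1}$ eight times, and the rest of it has load $O(1)$. Now apply Lemma 2 and the inequality $k\le n^{1/(d+2)}$.

Every permutation is a product of two involutions, and exchanging $z$ with $z'$ costs $O(\rho(z)+\rho(z'))$. Hence changing the placement of the inputs or outputs costs $O(\sigma)$.

For the last claim, take $d=\lceil9/\varepsilon\rceil$. ∎

Since $\sigma\ge n-1$, the choice $d=\lfloor\sqrt{\log n}\rfloor$ gives a bound without an additive term.

**Corollary 1.** *For every connected graph, $Cost(G)\le\sigma(G)\cdot2^{O(\sqrt{\log n})}$.*

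### 4.4 Lower Bounds

The lower bounds hold for every placement of the inputs and outputs. They rest on the rank of the QFT across a cut. Dong and Fan [7, Theorem 4.1] prove a rank bound of this kind with freely placed outputs, and we do not claim the next lemma as new. We include a proof for cuts of all sizes.

**Lemma 8.** *Let $S\subset V$ and $s=|S|$. Every circuit for $F_n$ on $G$ has at least $\min(s,n-s)$ CNOT gates between $S$ and $V\setminus S$.*

*Proof.* Arrange the numbers (1) in a matrix. Index its rows by the input and output bits located in $S$, and its columns by the remaining bits. A CNOT gate is a sum of two product operators. So if $t$ gates cross the cut, the rank is at most $2^t$.

Let $A$ and $A'$ be the sets of indexes of the inputs and outputs in $S$. Up to nonzero factors of rows and columns, the matrix is a tensor product of two matrices. The first contains the phases between the inputs in $S$ and the outputs outside $S$. The second contains the phases between the outputs in $S$ and the inputs outside $S$.

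Call a pair $(y_i,x_j)$ with $i\le j$ a *link*. Suppose that one of the two matrices has $r$ disjoint links among its bits, and set its other bits to zero. Sorting the indexes $i$ and the indexes $j$ separately preserves the inequalities $i\le j$. The weights $2^{n-j}$ and $2^{i-1}$ of a link have product at most $2^{n-1}$. By Lemma 9 in Appendix A, this matrix has rank at least $2^r$.

It remains to find $\min(s,n-s)$ disjoint links that cross the cut. Let $a=|A\setminus A'|=|A'\setminus A|$. Each of the $2a$ indexes $j$ in these two sets gives the crossing link $(y_j,x_j)$. There are $s-a$ indexes in $A\cap A'$ and $n-s-a$ indexes outside $A\cup A'$. Form $\min(s,n-s)-a$ disjoint pairs with one index of each kind. Such a pair $i<j$ gives the crossing link $(y_i,x_j)$. In total we have $\min(s,n-s)+a$ disjoint crossing links. ∎

**Theorem 2.** *Let $G$ be a connected graph.*

1. *If $G$ is a tree, then $Cost(G)\ge\sigma(G)$.*
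2. *If $G$ does not contain a fixed minor, for example if it is planar, then $Cost(G)=\Omega(\sigma(G))$.*
3. *In general, $Cost(G)=\Omega(\sigma(G)/\log n)$.*

*Proof.* In a tree, every branch at $c$ has at most $n/2$ vertices. Otherwise, moving $c$ into that branch would decrease the sum of distances. Hence $\sigma$ is the sum, over all edges, of the size of the smaller side of the edge. Lemma 8 gives the first claim.

For the other claims, let the capacity of an edge be the number of CNOT gates on it. Since $\min(s,n-s)\ge s(n-s)/n$, Lemma 8 allows us to apply Fact 2 with $\eta=1/n$. A unit of flow between $z$ and $z'$ uses at least $dist(z,z')$ units of capacity. So the total capacity is at least $\frac1{n\gamma}\cdot\frac{n\sigma}2=\frac\sigma{2\gamma}$. ∎

Theorems 1 and 2 together determine the cost.

**Corollary 2.** *Fix $\varepsilon>0$ and suppose that $\sigma(G)\ge n^{1+\varepsilon}$. If $G$ is planar, or does not contain some other fixed minor, then $Cost(G)=\Theta(\sigma(G))$. For an arbitrary $G$, the circuit of Theorem 1 is optimal up to a factor $O(\log n)$.*

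**Corollary 3.** *For a sequence of connected graphs, $Cost(G)=o(n^2)$ if and only if the diameter $D$ is $o(n)$.*

*Proof.* One direction follows from Theorem 1 and $\sigma\le nD$. For the other, let $z$ be an end of a shortest path of length $D$. The sets $\{u:dist(z,u)<t\}$ for $1\le t\le D$ define edge-disjoint cuts. By Lemma 8,
$$Cost(G)\ge\sum_{t=1}^D\min(t,D+1-t)=\lfloor(D+1)^2/4\rfloor.\qquad∎$$

### 4.5 A Circuit for Small Devices

The next circuit extends the parity-based LNN circuits of [6, 19, 24] to a spanning tree. The parity labels and the treatment of the Hadamard gates come from those papers.

**Theorem 3.** *If $G$ contains a simple path with $s$ edges, then*
$$Cost(G)\le n^2-n+4(n-1-s).$$
*In particular, $Cost(G)<n^2+3n$ for every connected graph.*

*Proof.* Put $\theta_{ij}=\pi2^{i-j-1}$. Since $2yx=y+x-(y\oplus x)$ for bits, the amplitude (1) equals
$$\prod_j2^{-1/2}(-\mathrm i)^{y_j\oplus x_j}\prod_{i<j}e^{-\mathrm i\theta_{ij}(y_i\oplus x_j)}$$
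times one-qubit phases on the inputs and the outputs. We apply those phases at the beginning and at the end.

First we describe a fan-out. Suppose that a vertex $z$ is adjacent to the root of a tree with $t$ other vertices. Its bit can be added to all of them with $2t-1$ CNOT gates:

- add to each non-root vertex the bit of its parent, treating children before parents;
- add the bit of $z$ to the root;
- add to each non-root vertex the bit of its parent, treating parents before children.

Two fan-outs along a path give a CNOT at distance $t\ge2$ with $4t-4$ gates. So a CNOT at any distance $t\ge1$ costs at most $4t-3$.

Extend the given path to a spanning tree, and root the tree at an end of the path. Let $z_1,\dots,z_n$ be a post-order traversal that starts at a deepest leaf. Every suffix of this list induces a connected subtree. An Euler tour has length $2(n-1)$, and its first $s$ or more steps lead to $z_1$. Hence
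$$\sum_{r=2}^ndist(z_{r-1},z_r)\le2(n-1)-s.$$

Place $x_j$ at $z_j$ and put $y_0=0$. Before round $r$, each $z_j$ with $j\ge r$ holds $x_j\oplus y_{r-1}$. Round $r$ has three steps.

**Step 1.** Apply $\frac1{\sqrt2}\begin{pmatrix}1&-\mathrm i\\-\mathrm i&1\end{pmatrix}$ to $z_r$, and write its new content as $y_r\oplus y_{r-1}$. This contributes the amplitude $2^{-1/2}(-\mathrm i)^{y_r\oplus x_r}$.

**Step 2.** If $r<n$, add the bit of $z_r$ to all $z_j$ with $j>r$ by a fan-out. They now hold $x_j\oplus y_r$.

**Step 3.** Apply $\mathrm{diag}(1,e^{-\mathrm i\theta_{rj}})$ to each $z_j$ with $j>r$.

The rounds produce the required amplitude and cost $\sum_{t=1}^{n-1}(2t-1)=(n-1)^2$. Afterwards $z_r$ holds $y_r\oplus y_{r-1}$. For $r=2,\dots,n$, apply a CNOT from $z_{r-1}$ to $z_r$, so that $z_r$ holds $y_r$. These gates cost at most $4(2(n-1)-s)-3(n-1)$. Adding the two costs gives the claim. ∎

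### 4.6 Comparing With Other Results

The table lists CNOT costs of the exact QFT without ancillas. The two lattices have both sides of length $\Theta(\sqrt n)$. An entry with $\Theta$ is optimal up to a constant factor, by Corollary 2.

| Graph | Earlier circuits | This paper |
|---|---|---|
| any connected graph | between $n^2-2n-2$ and $2n^2-2n-2$ [15] | $O(\sigma+n^{1+\varepsilon})$, and less than $n^2+3n$ |
| planar, $\sigma\ge n^{1+\varepsilon}$ | the same [15] | $\Theta(\sigma)$ |
| paths of length $w\ge n^\varepsilon$ joined at one end | at most $2n^2$ [15, 16] | $\Theta(nw)$ |
| heavy-hexagon lattice | about $\frac56n^2$ [9] | $\Theta(n^{3/2})$ |
| square grid | about $\frac23n^2$ [9] | $\Theta(n^{3/2})$ |
| LNN | $n^2-n$ [6] | $n^2-n$, with lower bound $\lfloor n^2/4\rfloor$ |

Routing the circuit of [12] gives $O(Dn^{1+\varepsilon})$, which is already subquadratic on lattices. Theorem 1 turns the overhead $n^\varepsilon$ from a factor of the routing cost into an additive term, and it replaces the diameter by the average distance. Both changes are needed to meet the lower bound on all the graphs of Corollary 2.

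The authors of [15] asked for a generic method that is as good on the LNN architecture as the specialized circuits. Theorem 3 with $s=n-1$ provides one. They report the costs 324 and 957 for the 16-qubit "sun" and the 27-qubit "two joint suns". Theorem 3 with $s=2$ already gives at most 292 and 798 for any connected graphs of these sizes.

The results have the following limits.

1. The circuit of Theorem 1 is smaller than the quadratic circuits only for very large $n$. At present device sizes, the specialized circuits of [9] can be smaller than both of ours.
2. We do not improve the leading constant for a line or for a ladder of width two.
3. Under the weak counting exponential time hypothesis, the exact QFT needs $\Omega(n\sqrt{\log n})$ two-qubit gates even on a complete graph [7]. Under that hypothesis, the additive term in Theorem 1 cannot be reduced to $O(n)$.

## 5 Conclusion

We gave a generic method that implements the exact QFT on any connected graph with $O(\sigma(G)+n^{1+\varepsilon})$ CNOT gates and no ancillas. When $\sigma(G)\ge n^{1+\varepsilon}$, it is optimal up to a constant factor on planar graphs and up to a logarithmic factor on all graphs. A second method uses fewer than $n^2+3n$ CNOT gates on every graph.

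Three questions remain open. The first is whether the logarithmic gap for general graphs can be closed. The second is the leading constant for the LNN architecture, which lies between $1/4$ and $1$. The third is whether a cost close to $\sigma(G)$ can be reached at practical values of $n$.

## Appendix A. Submatrices of the Fourier Matrix

Let $\zeta=e^{2\pi\mathrm i/2^n}$. The prime 2 is totally ramified in $\mathbb Q(\zeta)$. Let $\nu$ be the corresponding valuation, normalized by $\nu(1-\zeta)=1$. Then $\nu(1-\zeta^{2^a})=2^a$ for $0\le a<n$. In particular, $\nu(2)=2^{n-1}$. Also $\nu(1-\zeta^t)\ge1$ for every integer $t$.

**Lemma 9.** *Let $\alpha_1<\dots<\alpha_r$ and $\beta_1>\dots>\beta_r$ be powers of two with $\alpha_t\beta_t\le2^{n-1}$ for all $t$. Let $\mathcal X$ and $\mathcal Y$ be the sets of their subset sums. Then the matrix $(\zeta^{xy})_{x\in\mathcal X,\,y\in\mathcal Y}$ is nonsingular.*

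*Proof.* Let $W$ be the span over $\mathbb Q(\zeta)$ of the functions $y\mapsto\zeta^{xy}$ on $\mathbb Z$, for $x\in\mathcal X$. These are distinct characters, so $\dim W=2^r$. The space $W$ is closed under the shifts $(T_s\phi)(y)=\phi(y+s)$.

Put $\nu(\phi)=\min_{y\in\mathcal Y}\nu(\phi(y))$. We say that a linear operator $L$ *gains* $\gamma$ if $\nu(L\phi)\ge\nu(\phi)+\gamma$ for all $\phi$. Since $L^2-1=(L-1)^2+2(L-1)$, we have:
$$\text{if }L-1\text{ gains }\gamma,\text{ then }L^2-1\text{ gains }\min(2\gamma,\gamma+2^{n-1}).\tag{6}$$

We prove two claims by induction on $r$. The first of them is the lemma.

(a) A function of $W$ that vanishes on $\mathcal Y$ is zero.

(b) If $r\ge1$, then $T_{2\beta_1}-1$ gains $\alpha_1\beta_1$.

For $r=0$, the space $W$ consists of constants, and (a) holds.

Let $r\ge1$, and define $W'$ and $\mathcal Y'$ by omitting $\alpha_1$ and $\beta_1$. By the induction hypothesis and equality of dimensions, restriction identifies $W'$ with the space of all functions on $\mathcal Y'$. For such functions, $\nu$ denotes the minimum over $\mathcal Y'$.

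Put $\mu=\alpha_1\beta_1$ and $\omega=\zeta^\mu$, so that $\nu(\omega-1)=\mu\le2^{n-1}$. Let $\Delta$ be the shift $T_{\beta_1}$ on $W'$. Let $E$ be multiplication by $\zeta^{\alpha_1y}$ on $\mathcal Y'$. The operator $E-1$ gains 1.

We claim that $\Delta-1$ gains $\mu$. If $r=1$, then $\Delta=1$. Otherwise, $\Delta$ is obtained from $T_{2\beta_2}$ by $\log(\beta_1/(2\beta_2))$ squarings. By (b) for $W'$ and by (6), $\Delta-1$ gains $\min(\alpha_2\beta_1/2,\,2^{n-1})\ge\mu$. In particular, both $E$ and $\Delta$ preserve $\nu$.

Write $\phi\in W$ as $\psi+\zeta^{\alpha_1y}\chi$ with $\psi,\chi\in W'$. The restriction of $T_{j\beta_1}\phi$ to $\mathcal Y'$ is
$$\phi_j=\Delta^j\psi+\omega^jE\Delta^j\chi.$$
Since $\mathcal Y=\mathcal Y'\cup(\mathcal Y'+\beta_1)$, we have $\nu(\phi)=\min(\nu(\phi_0),\nu(\phi_1))$. Next,
$$\phi_1-\Delta\phi_0=(\omega-1)E\Delta\chi+[E,\Delta]\chi.$$
The commutator $[E,\Delta]=[E-1,\Delta-1]$ gains $\mu+1$. So the right side has valuation exactly $\mu+\nu(\chi)$, and
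$$\mu+\nu(\chi)\ge\nu(\phi).\tag{7}$$
If $\phi$ vanishes on $\mathcal Y$, then (7) gives $\chi=0$, and then $\psi=\phi_0=0$. This proves (a).

For $j\in\{0,1\}$ we have
$$\phi_{j+2}-\phi_j=(\Delta^2-1)\phi_j+\omega^j\big((\omega^2-1)E\Delta^2+[E,\Delta^2-1]\big)\Delta^j\chi.$$
By (6), $\Delta^2-1$ gains $2\mu$ and $\nu(\omega^2-1)\ge2\mu$. The first term on the right therefore has valuation at least $\nu(\phi)+2\mu$. The second has valuation at least $2\mu+\nu(\chi)$, which is at least $\nu(\phi)+\mu$ by (7). This proves (b). ∎
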